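# Curvature-adapted hypersurfaces in irreducible symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify curvature-adapted hypersurfaces, locally near generic points, in all irreducible symmetric spaces of compact type. No assumption is made on the principal curvatures. We also classify them in the quaternionic hyperbolic spaces and in both Cayley planes. This proves Murphy's conjecture for $\mathbb OP^2$, disproves it for $\mathbb OH^2$, and shows that constancy of the principal curvatures cannot be dropped from Berndt's theorem for $\mathbb HH^n$.

## 1. Introduction

Let $\bar M=G/K$ be a simply connected irreducible symmetric space of compact or noncompact type, where $G$ is the identity component of the isometry group. Let $M$ be a smooth connected hypersurface with unit normal $\xi$ and shape operator $S=-\bar\nabla\xi$. It is *curvature-adapted* if $S$ commutes with the Jacobi operator $R_\xi=\bar R(\cdot,\xi)\xi$. The notion goes back to D'Atri [DA] and Berndt–Vanhecke [BV].

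### Previous results

- In real space forms every hypersurface is curvature-adapted. In $\mathbb CP^n$ and $\mathbb CH^n$ the curvature-adapted hypersurfaces are the Hopf hypersurfaces, described in [CR, Mo, IR, CKO].
- Berndt [Be] classified them in $\mathbb HP^n$, where all are homogeneous. In $\mathbb HH^n$ he did so assuming constant principal curvatures. To my knowledge, it has remained open whether this assumption is needed.
- Murphy [Mu] classified the complete ones with constant principal curvatures in $\mathbb OP^2$. He conjectured that the only examples in $\mathbb OP^2$ and $\mathbb OH^2$ are horospheres and the tubes in Theorem B below.
- In higher rank, orbits of Hermann actions (actions of symmetric subgroups) are curvature-adapted [GT]. Koike proved converses under isoparametricity and further hypotheses [Ko1], and for certain complete submanifolds whose codimension is the rank [Ko2]. Murphy [Mu] has partial results in complex two-plane Grassmannians, and [Ko3] constructs examples in products. I know of no earlier classification without extra hypotheses in an irreducible space of rank at least two.

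### New results

Each $x\in\bar M$ gives a Cartan decomposition $\mathfrak g=\mathfrak k_x\oplus\mathfrak p_x$, with involution $\theta_x$ and $T_x\bar M=\mathfrak p_x$. The metric is the restriction of a multiple $\langle\,,\rangle$ of the Killing form. Thus the normal is a map $\xi:M\to\mathfrak g$, the Gauss map of [RR].

A unit vector $\xi$ has *symmetric type* if $R_\xi$ has exactly one nonzero eigenvalue. It has *contact type* if the nonzero eigenvalues are $\kappa$ and $4\kappa$, and the multiplicity of $4\kappa$ is the number of simple ideals of $\mathfrak g^{\mathbb C}$. That number is two for compact Lie groups and their duals, and one otherwise. Vectors of these two types form finitely many $G$-orbits.

An adjoint orbit carries the symplectic form $\Omega([A,\eta],[A',\eta])=\langle\eta,[A,A']\rangle$. Call a Lagrangian submanifold $L$ *split* if every $T_\eta L$ is $\operatorname{ad}_\eta^2$-invariant. This is automatic in symmetric type. A *front* of $L$ is a hypersurface whose Gauss map takes values in $L$. Section 4 constructs all fronts.

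Let $\mathfrak u\ne\mathfrak{su}(2)$ be a compact simple Lie algebra, and let $\mathcal Z$ be the adjoint orbit of a nonzero multiple of the highest coroot. This is a complex contact manifold, the twistor space of a Wolf space [Wo]. The twistor fibre through $\eta$ is a round sphere in a subalgebra $\mathfrak e_\eta\cong\mathfrak{su}(2)$. For a complex Legendrian submanifold $\Lambda\subset\mathcal Z$ put
$$C(\Lambda)=\{\zeta\in\mathfrak e_\eta\cap\mathcal Z:\ \eta\in\Lambda,\ \zeta\perp\eta\}.$$
These circle bundles also appear in [St, AKM].

Finally, a curvature-adapted hypersurface is *degenerate* at $x$ if $SX=\lambda X$ and $R_\xi X=-\lambda^2X$ for some $0\neq X\in T_xM$ and $\lambda\ne0$. This never happens in compact type.

**Theorem A.** *Let $M$ be curvature-adapted. Assume that $\bar M$ has compact type or, more generally, that $M$ is nowhere degenerate. Then every point of an open dense subset of $M$ has a neighbourhood $\mathcal U$ of one of the following kinds.*

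*(a) For some involutive automorphism $\sigma$ of $\mathfrak g$, all Killing fields in $\mathfrak g^\sigma$ are tangent to $\mathcal U$.*

*(b) The normal has symmetric type, and $\mathcal U$ is a front of a Lagrangian submanifold of its adjoint orbit.*

*(c) The normal has contact type, and $\mathcal U$ is a front of a split Lagrangian submanifold $L$. In compact type, $L$ is an open part of some $C(\Lambda)$, or of a product $C(\Lambda')\times C(\Lambda'')$ when $\bar M$ is a Lie group.*

*Conversely, all these hypersurfaces are curvature-adapted, for arbitrary involutions, split Lagrangians and complex Legendrians.*

Case (a) says that $\mathcal U$ is locally invariant under a Hermann action. Near principal orbits it is therefore swept out by an arbitrary hypersurface of a flat section.

In a hyperbolic space, let $\gamma(x)\in\partial_\infty\bar M$ be the endpoint of the geodesic ray with initial velocity $\xi(x)$. The boundaries of $\mathbb HH^n$ and $\mathbb OH^2$ carry $G$-invariant *horizontal distributions*, of codimension 3 and 7.

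**Theorem B.** *(i) A hypersurface of $\mathbb OP^2$ is curvature-adapted if and only if it is an open part of a geodesic sphere or of a tube around a totally geodesic $\mathbb HP^2$.*

*(ii) A hypersurface of $\mathbb HH^n$ ($n\ge2$) or $\mathbb OH^2$ is curvature-adapted if and only if one of the following holds.*

1. *It is an open part of a tube around a totally geodesic $\mathbb HH^k$ ($0\le k<n$) or $\mathbb CH^n$ in $\mathbb HH^n$, or around a point, $\mathbb OH^1$ or $\mathbb HH^2$ in $\mathbb OH^2$.*
2. *For one choice of $\xi$, the map $\gamma$ is everywhere tangent to the horizontal distribution.*

*In case 2, near every point of an open dense subset, the hypersurface is an envelope of horospheres whose centres form a horizontal submanifold. Every such envelope is curvature-adapted.*

**Theorem C.** *Each of $\mathbb HH^n$ ($n\geq 2$) and $\mathbb OH^2$ contains a family of complete, properly embedded, curvature-adapted hypersurfaces with nonconstant mean curvature. The family depends on a function of one variable.*

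Degenerate hypersurfaces in noncompact spaces of higher rank are not classified here.

### Method

The starting point is an idea of Nikolayevsky and Park [NP]. For Einstein hypersurfaces, they derive a cubic relation among the principal curvatures and the eigenvalues of $R_\xi$. They use it to build a subalgebra of $\mathfrak g$ from the Killing fields $X+\lambda^{-1}[\xi,X]$, where $SX=\lambda X$.

We use $X+\operatorname{ad}_\xi^{-1}SX$, which equals their field when $S^2=-R_\xi$. The obstruction to obtaining a fixed subalgebra is a cubic form $B$. At nondegenerate points we show that $B$ vanishes unless $\xi$ has symmetric or contact type. This parallels Yamaguchi's rigidity theorem for graded Lie algebras [Ya], which we do not use.

## 2. The cubic form

### Gradings

Put $\epsilon=i$ in compact type and $\epsilon=1$ in noncompact type. We complexify spaces and multilinear maps without changing notation.

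For $a\in\mathbb R$, let $\mathfrak g_a\subset\mathfrak g^{\mathbb C}$ be the $\epsilon a$-eigenspace of $\operatorname{ad}_\xi$. The numbers $a>0$ with $\mathfrak g_a\ne0$ are the *degrees*. Put
$$\mathfrak m_a=\mathfrak g_a\oplus\mathfrak g_{-a},\qquad \mathfrak n^\pm=\bigoplus_{a>0}\mathfrak g_{\pm a},\qquad \mathfrak m=\mathfrak n^+\oplus\mathfrak n^-.$$
We write $Y_0,Y_\pm,Y_{\mathfrak m}$ for the components of $Y$ in $\mathfrak g_0,\mathfrak n^\pm,\mathfrak m$. Since $R_\xi=-\operatorname{ad}_\xi^2$, the eigenspaces of $R_\xi$ with nonzero eigenvalue are $T_a=\mathfrak p_x\cap\mathfrak m_a$. They have dimension $\frac12\dim\mathfrak m_a$.

The algebra $\mathfrak g^{\mathbb C}$ is either simple or a sum of two simple ideals exchanged by $\theta_x$. So *all its simple ideals have the same degrees, with the same multiplicities*. The ideal $\mathfrak m+[\mathfrak m,\mathfrak m]$ is therefore all of $\mathfrak g^{\mathbb C}$.

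Let $I=\pm1$ on $\mathfrak n^\pm$, and put $\omega(Y,Z)=\langle IY,Z\rangle$. This is a symplectic form on $\mathfrak m$ for which the $\mathfrak m_a$ are mutually orthogonal. On $\mathfrak m_a$ we have $\langle\xi,[Y,Z]\rangle=\epsilon a\,\omega(Y,Z)$.

### The bundle $W$

Transvections realise parallel transport, so the Gauss map of any hypersurface satisfies
$$d\xi(X)=[X,\xi]-SX.\tag{1}$$

Now let $M$ be curvature-adapted. Define $F:T_xM\to\mathfrak m$ by $F=0$ on $\ker R_\xi\cap T_xM$ and
$$FX=X+\operatorname{ad}_\xi^{-1}SX\qquad(X\in T_a).$$
If $X\in T_a$ and $SX=\lambda X$, then
$$FX=\Big(1+\frac{\lambda}{\epsilon a}\Big)X_++\Big(1-\frac{\lambda}{\epsilon a}\Big)X_-.\tag{2}$$
Put $W_a=F(T_a)\subset\mathfrak m_a$ and $W=\bigoplus W_a$. For $X,Y\in T_a$,
$$\epsilon a\,\omega(FX,FY)=\langle SX,Y\rangle-\langle X,SY\rangle=0.$$
Thus $W$ is Lagrangian in $(\mathfrak m,\omega)$, and $W^\perp\cap\mathfrak m=IW$.

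Let $M'\subset M$ be the open dense set on which the number of degrees is locally constant. There the degrees are smooth functions, and all the spaces above form smooth bundles. On the trivial bundle $M'\times\mathfrak g^{\mathbb C}$ define the connection
$$D_XY=dY(X)-[FX,Y].$$
It preserves the bracket, the form $\langle\,,\rangle$ and the simple ideals.

**Proposition 1.** *The following hold on $M'$.*

*(i) $D$ preserves each $\mathfrak g_a$, and $[D_X\xi,Y]=\epsilon\,da(X)\,Y$ for $Y\in\mathfrak g_a$.*

*(ii) The curvature of $D$ is $R^D(X,Y)=-\operatorname{ad}[FX,FY]_0$.*

*(iii) $[W,W]_{\mathfrak m}\subset W$. For $X\in W_a$, $Y\in W_b$, $Z\in W_{a+b}$,*
$$\langle[X_+,Y_+],Z_-\rangle=\langle[X_-,Y_-],Z_+\rangle.\tag{3}$$

*(iv) There is a totally symmetric trilinear form $B$ on $W$ such that $\omega(D_XY,Z)=B(FX,Y,Z)$ for all sections $Y,Z$ of $W$. It is the direct sum of its restrictions $B_a$ to the $W_a$.*

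*Proof.* By (1), $D_X\xi=-S(X_0)\in\mathfrak g_0$. For a section $Y$ of $\mathfrak g_a$, differentiating $[\xi,Y]=\epsilon aY$ gives
$$(\operatorname{ad}_\xi-\epsilon a)D_XY=\epsilon\,da(X)Y-[D_X\xi,Y].$$
The right side lies in $\mathfrak g_a$, and the left side has no $\mathfrak g_a$-component. So both vanish, proving (i).

Write $\mathcal L_XY$ for the bracket of vector fields on $M$. The definition of $D$ gives $R^D(X,Y)=-\operatorname{ad}A$, where
$$A=D_X(FY)-D_Y(FX)-F(\mathcal L_XY)+[FX,FY].$$
By (i), $[A,\xi]\in\mathfrak g_0$, so $A\in\mathfrak g_0$. The first three terms of $A$ lie in $\mathfrak m$. This proves (ii) and the identity
$$D_X(FY)-D_Y(FX)-F(\mathcal L_XY)=-[FX,FY]_{\mathfrak m}.\tag{4}$$

Since $\omega$ is parallel and $W$ is Lagrangian, $\omega(D_XY,Z)$ is tensorial and symmetric in the sections $Y,Z$ of $W$. By (4) it vanishes for $X\in\ker F$. So it defines a trilinear form $B$ on $W$. By (i), $B(X,Y,Z)=0$ if $Y$ and $Z$ have different degrees. By (4),
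$$B(X,Y,Z)-B(Y,X,Z)=\langle[X,Y],IZ\rangle=:\tau(X,Y,Z)\qquad(X,Y,Z\in W).$$

On homogeneous vectors, $\tau$ vanishes unless one degree is the sum of the other two. Take $X\in W_a$, $Y\in W_b$, $Z\in W_{a+b}$, and let $u,v$ be the left and right sides of (3). Then
$$\tau(X,Y,Z)=v-u,\qquad \tau(Y,Z,X)=\tau(Z,X,Y)=u-v.$$
But $B(X,Y,Z)=B(Y,X,Z)=0$, because $a+b\ne a,b$. Hence $u=v$ and $\tau\equiv0$.

It follows that $B$ is totally symmetric, and so it splits by degree. It also follows that $[W,W]_{\mathfrak m}$ is $\omega$-orthogonal to $W$, and so lies in $W$. ∎

## 3. Rigidity

In this section we work at nondegenerate points of $M'$. By (2), nondegeneracy means that both projections $W\to\mathfrak n^\pm$ are isomorphisms. Equivalently, $\mathfrak m=W\oplus IW$.

Define $\sigma$ on $\mathfrak m$ to be $1$ on $W$ and $-1$ on $IW$. This is a real orthogonal involution. It satisfies $\sigma X_\pm=X_\mp$ for $X\in W$, so $\sigma\mathfrak g_a=\mathfrak g_{-a}$. By (3) it preserves the form $\langle[X,Y],Z\rangle$ on $\mathfrak m$. Hence it is an automorphism of the product $[\,,]_{\mathfrak m}$.

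**Lemma 2.** *If $B=0$ on a connected open set, then there $\sigma$ extends to a constant involutive automorphism of $\mathfrak g$ with $\sigma\xi=-\xi$. In particular, $\mathfrak g^\sigma$ is tangent to this set.*

*Proof.* The bundle $W$ is parallel. By Proposition 1(ii), $\mathfrak h_0=[W,W]_0$ normalises $W$. Put $\mathfrak q_0=[W,IW]_0$. Since $[IX,IY]_0=-[X,Y]_0$, we have
$$\mathfrak g_0=[\mathfrak m,\mathfrak m]_0=\mathfrak h_0+\mathfrak q_0.$$
Moreover $\langle\mathfrak h_0,\mathfrak q_0\rangle=\langle[\mathfrak h_0,W],IW\rangle=0$. The form is nondegenerate on $\mathfrak g_0$, so the sum is direct. Extend $\sigma$ by $1$ on $\mathfrak h_0$ and $-1$ on $\mathfrak q_0$.

The extension is a real orthogonal involution, and $\sigma[X,Y]=[\sigma X,\sigma Y]$ for $X,Y\in\mathfrak m$. By invariance of $\langle\,,\rangle$, the same holds for $X\in\mathfrak m$ and $Y\in\mathfrak g_0$. As $\mathfrak m$ generates $\mathfrak g^{\mathbb C}$, the map $\sigma$ is an automorphism. It exchanges $\mathfrak g_a$ and $\mathfrak g_{-a}$, so $\sigma\xi=-\xi$.

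By construction $D\sigma=0$. Since $\sigma$ fixes $FX$, we get $d\sigma(X)=[\operatorname{ad}FX,\sigma]=0$. Finally, $\langle\mathfrak g^\sigma,\xi\rangle=0$. ∎

**Lemma 3.** *If $B_e\ne0$ at $x$, then every degree at $x$ is $e$ or $2e$.*

*Proof.* Let $\mathcal P$ be the space of skew-symmetric derivations of $(\mathfrak m,[\,,]_{\mathfrak m})$ that preserve every $\mathfrak g_a\subset\mathfrak m$ and vanish on $\mathfrak m_a$ for all $a\neq e$.

We first show that $\mathcal P\ne0$. For $X\in T_e$ put $P=\sigma\circ D_X\sigma$. Differentiating the properties of $\sigma$ shows that $P$ is a skew-symmetric derivation preserving every $\mathfrak g_a$. For a section $Y$ of $W$ we have $PY=(\sigma-1)D_XY$. This vanishes exactly when $B(FX,Y,\cdot)=0$. Thus $P$ kills $W_a$, and hence $IW_a$, for $a\ne e$. So $P\in\mathcal P$, and $P\ne0$ for some $X$.

Let $U\subset\mathfrak m_e$ be the sum of the images of all elements of $\mathcal P$. Their common kernel is $U^\perp\cap\mathfrak m$, and it is closed under $[\,,]_{\mathfrak m}$. It is also $\mathfrak g_0$-invariant, because $\operatorname{ad}\mathfrak g_0$ normalises $\mathcal P$. Therefore
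$$U^\perp=\mathfrak g_0\oplus(U^\perp\cap\mathfrak m)$$
is a subalgebra of $\mathfrak g^{\mathbb C}$, and $[U^\perp,U]\subset U$.

Let $c$ be conjugation with respect to the compact real form, which is $\mathfrak g$ in compact type and $\mathfrak k_x+i\mathfrak p_x$ otherwise. It exchanges $\mathfrak g_a$ and $\mathfrak g_{-a}$. Hence $c\mathcal Pc=\mathcal P$ and $cU=U$. The form is definite on the compact real form, so $\mathfrak g^{\mathbb C}=U^\perp\oplus U$.

Consequently $U+[U,U]$ is a nonzero ideal. It lies in $\mathfrak g_0+\mathfrak m_e+\mathfrak m_{2e}$. Since all simple ideals have the same degrees, the lemma follows. ∎

When the degrees are $e$ and $2e$, we label them $1$ and $2$.

**Lemma 4.** *If $B\ne0$ at $x$, then $\xi(x)$ has symmetric or contact type. In contact type, $B_2=0$ and $W$ is the sum of its intersections with the simple ideals of $\mathfrak g^{\mathbb C}$.*

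*Proof.* If there is only one degree, $\xi$ has symmetric type. Otherwise Lemma 3, applied at $x$ and at nearby points, shows that the degrees are $e,2e$ and that $B_2=0$.

*Step 1: a common eigenvector.* For $Z\in W_2$, the operator $J_Z=\operatorname{ad}Z$ preserves $W_1$ by Proposition 1(iii). On $\mathfrak m_1$ it is skew-symmetric and anticommutes with $I$, so it is $\omega$-symmetric.

Let $Y,V$ be sections of $W_1$ and $Z$ a section of $W_2$. Since $B_2=0$, we have $D_XZ\in W_2$, so $[D_XZ,Y]\in W_1$. Hence
$$B(FX,J_ZY,V)=\omega([Z,D_XY],V)=B(FX,Y,J_ZV).$$
By symmetry of $B$, the operator $J_Z$ can be moved between any two slots. For $X,Y,V\in W_1$ and $Z,Z'\in W_2$ this gives
$$B(J_ZJ_{Z'}X,Y,V)=B(X,J_ZY,J_{Z'}V)=B(J_{Z'}J_ZX,Y,V).$$

So $N=\{X\in W_1:B(X,\cdot,\cdot)=0\}$ is a proper subspace, invariant under all $J_Z$, which contains the images of all $[J_Z,J_{Z'}]$. The form $\langle\,,\rangle$ is nondegenerate on $W_1$. Thus $N^\perp\cap W_1$ is a nonzero invariant subspace on which the $J_Z$ commute.

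Choose a common eigenvector $X$, with $[Z,X]=\chi(Z)X$. Comparing degrees gives
$$[Z_\pm,X_\mp]=\chi(Z)X_\pm,\qquad [Z_\pm,X_\pm]=0.$$
The vectors $Z_\pm$ exhaust $\mathfrak g_{\pm2}$. Hence the plane $E=\operatorname{span}(X_+,X_-)$ is a module over $\mathfrak e=\mathfrak m_2+[\mathfrak m_2,\mathfrak m_2]$.

*Step 2: the structure of $\mathfrak e$.* Let $\mathfrak s$ be a simple ideal of $\mathfrak g^{\mathbb C}$. By highest weight theory, the centraliser of $\mathfrak n^+$ in $\mathfrak s$ is an irreducible $\mathfrak g_0$-module. It contains $\mathfrak g_2\cap\mathfrak s$, so it equals $\mathfrak g_2\cap\mathfrak s$. This has two consequences.

First, a nonzero $Y\in\mathfrak g_1$ cannot commute with $\mathfrak g_1$. By invariance of the form,
$$[\mathfrak g_{-2},Y]\ne0\qquad(0\ne Y\in\mathfrak g_1).\tag{5}$$
In particular, $\chi\ne0$.

Second, exactly one simple ideal of the reductive algebra $(\mathfrak g_0+\mathfrak m_2)\cap\mathfrak s$ is not contained in $\mathfrak g_0$. That ideal is $\mathfrak e\cap\mathfrak s$.

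Some simple algebra $\mathfrak e\cap\mathfrak s$ therefore acts nontrivially on the plane $E$, and so is $\mathfrak{sl}_2(\mathbb C)$. Thus $\dim(\mathfrak g_2\cap\mathfrak s)=1$ for this $\mathfrak s$, and hence for every simple ideal. So $\xi$ has contact type.

*Step 3: two ideals.* Suppose $\mathfrak g^{\mathbb C}=\mathfrak s'\oplus\mathfrak s''$. The kernel of the action of $\mathfrak e\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ on $E$ is one summand, say the one in $\mathfrak s''$. It contains the line $\ker\chi\subset W_2$.

Hence $\sigma$ preserves $\mathfrak m_2\cap\mathfrak s''=\ker\chi\oplus I\ker\chi$, and also its orthogonal complement $\mathfrak m_2\cap\mathfrak s'$. By (5), $\mathfrak m_1\cap\mathfrak s=[\mathfrak m_2\cap\mathfrak s,\mathfrak m_1]$ for both ideals $\mathfrak s$. So $\sigma$ preserves each $\mathfrak m\cap\mathfrak s$, and $W$ splits. ∎

## 4. Proof of Theorem A

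### The three cases

The interior of $\{B=0\}$ and the open set $\{B\ne0\}$ together are dense in $M'$. On the first, Lemma 2 gives (a).

On the second, $\xi$ has symmetric or contact type by Lemma 4. The multiplicities of the degrees are locally constant, and $\operatorname{tr}\operatorname{ad}_\xi^2$ is constant because $|\xi|=1$. So the degrees are locally constant. Proposition 1(i) gives $[D\xi,\mathfrak m]=0$, and hence $D\xi=0$. That is,
$$d\xi(X)=[FX,\xi].$$
Thus $\xi$ locally maps into one adjoint orbit, with constant rank. Its local image $L$ has tangent spaces $[W,\xi]$, so $L$ is a split Lagrangian. This gives (b) and the first sentence of (c).

### Contact type in compact spaces

Let $\mathfrak u$ be a simple ideal of $\mathfrak g$, and let $\xi_{\mathfrak u}$ be the component of $\xi$ in it. By (5), $\mathfrak m_1\cap\mathfrak u^{\mathbb C}$ is a sum of standard modules of $\mathfrak e\cap\mathfrak u^{\mathbb C}\cong\mathfrak{sl}_2$. So $\xi_{\mathfrak u}$ is a multiple of the highest coroot, and its orbit is a twistor space $\mathcal Z$.

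We recall the structure of $\mathcal Z$ from [Wo], using real points and writing $\mathfrak m_j(\eta)$ for the spaces defined by $\eta\in\mathcal Z$.

- One has $\mathfrak e_\eta=\mathbb R\eta\oplus\mathfrak m_2(\eta)$.
- Every $\zeta\in\mathfrak e_\eta$ with $|\zeta|=|\eta|$ lies in $\mathcal Z$, and satisfies $\mathfrak e_\zeta=\mathfrak e_\eta$ and $\mathfrak m_1(\zeta)=\mathfrak m_1(\eta)$.
- The contact distribution is $\mathfrak m_1(\eta)$. Its complex structure is a multiple of $\operatorname{ad}_\eta$. Its Levi form sends $([A,\eta],[A',\eta])$ to the $\mathfrak m_2(\eta)$-component of $[A,A']$, up to an isomorphism.

By Lemma 4, $W_2\cap\mathfrak u$ is a parallel real line bundle. Choose a local section $\eta$ with $|\eta|=|\xi_{\mathfrak u}|$. Then $\eta$ maps into $\mathcal Z$, and $D\eta=0$. So the image of $d\eta$ is
$$[W,\eta]=W_1\cap\mathfrak u.$$
This is an $\operatorname{ad}_\eta$-invariant subspace of $\mathfrak m_1(\eta)$ of half its dimension. Hence the local image of $\eta$ is a complex Legendrian $\Lambda$, and $\xi_{\mathfrak u}$ takes values in $C(\Lambda)$.

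Conversely, let $\Lambda$ be any complex Legendrian. Consider the circle bundle of pairs $(\eta,\zeta)$ in the definition of $C(\Lambda)$. Put $T=T_\eta\Lambda=[T,\eta]$. The fibres are orbits of $\exp(\mathbb R\eta)$, so the tangent space of this bundle is
$$\{([A,\eta],[A,\zeta]):A\in T\oplus\mathbb R\eta\}.$$
Here $T\subset\mathfrak m_1(\zeta)$ and $\eta\in\mathfrak m_2(\zeta)$. Thus $(\eta,\zeta)\mapsto\zeta$ is an immersion, with $\operatorname{ad}_\zeta^2$-invariant tangent spaces of dimension $\frac12\dim\mathcal Z$.

We have $\langle\zeta,[\eta,T]\rangle=0$. Also $\langle\zeta,[T,T]\rangle=0$, because the Levi form vanishes on $T$ and $\zeta\in\mathfrak m_2(\eta)$. So $C(\Lambda)$ is an immersed split Lagrangian. Comparing dimensions completes (c).

### Construction of fronts

Let $L$ be Lagrangian in the adjoint orbit $\mathcal O$ of a unit tangent vector. The set
$$\mathcal E=\{(x,\eta):\eta\in\mathcal O\cap\mathfrak p_x\}$$
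is a finite union of closed $G$-orbits in the unit tangent bundle, since $\mathcal O$ meets a maximal abelian subspace of $\mathfrak p_x$ in a finite set. The projection $\mu:\mathcal E\to\mathcal O$ is an equivariant submersion with fibres of dimension $\dim(\mathfrak p_x\cap\mathfrak g_0)$. So $\hat L=\mu^{-1}(L)$ has dimension $\dim\bar M$.

The invariant form $\alpha=\langle\eta,dx\rangle$ takes the value $\langle\eta,A\rangle$ on the vector field induced by $A\in\mathfrak g$. Hence $d\alpha=\pm\mu^*\Omega$ on $\mathcal E$, and $\alpha$ is closed on $\hat L$. The geodesic flow $(x,\eta)\mapsto(\exp(t\eta)x,\eta)$ preserves $\hat L$, and $\alpha=1$ on its generator.

The fronts of $L$ are therefore exactly the projections to $\bar M$ of open parts of leaves of $\ker\alpha$, wherever these projections are immersions. They form parallel families. They exist because focal points are isolated along each geodesic.

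### The converse

Let $M$ be a front of a split Lagrangian $L$. By (1), $[X,\xi]-SX\in T_\xi L\subset\mathfrak m$. So $S$ takes values in $\mathfrak p_x\cap\mathfrak m$, and by symmetry it kills $\ker R_\xi\cap T_xM$. Counting dimensions,
$$T_\xi L=\{[X,\xi]-SX:X\in\mathfrak p_x\cap\mathfrak m\}.$$
Invariance of this space under $\operatorname{ad}_\xi^2$ says that $S$ commutes with $R_\xi$.

Now suppose that $\mathfrak h=\mathfrak g^\sigma$ is tangent to $M$. Then $\xi$ lies in $\mathfrak q=\mathfrak h^\perp$, the $(-1)$-eigenspace of $\sigma$. For $A=A_{\mathfrak k}+A_{\mathfrak p}\in\mathfrak h$, equivariance gives $d\xi(A_{\mathfrak p})=[A,\xi]$. By (1),
$$SA_{\mathfrak p}=[\xi,A_{\mathfrak k}].\tag{6}$$
Since $\operatorname{ad}_\xi^2$ preserves $\mathfrak h$, we get $SR_\xi=R_\xi S$ on $Q=\{A_{\mathfrak p}:A\in\mathfrak h\}$.

If $Y\in\mathfrak p_x$ is orthogonal to $Q$, then $Y\in\mathfrak q$. Applying (6) to $A=[\xi,Y]\in\mathfrak h\cap\mathfrak k_x$ gives $R_\xi Y=0$. Thus $Q$ contains every $T_a$. So $S$ preserves every $T_a$, and $M$ is curvature-adapted. ∎

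## 5. Proof of Theorem B

Scale the metric so that the degrees are $1$ and $2$. Then $M'=M$ and $TM=T_1\oplus T_2$, with $m=\dim T_2\in\{3,7\}$. No vector has symmetric or contact type.

### Nondegenerate hypersurfaces

Suppose the open set of nondegenerate points is nonempty, and let $M_0$ be a component. Lemmas 4 and 2 give an involution $\sigma\neq1$ with $\mathfrak g^\sigma$ tangent to $M_0$. The Killing fields in $W\subset\mathfrak g^\sigma$ span $T_xM$. So $M_0$ is open in an orbit of the connected group with Lie algebra $\mathfrak g^\sigma$.

The eigenvalues of $S$ on $T_1$ and $T_2$ are then constant on $M_0$. Its limit points are therefore nondegenerate, and $M_0=M$.

By the classifications of Cartan and Berger [Bg], the possible subalgebras are as follows, up to conjugacy.

| $\bar M$ | $\mathfrak g^\sigma$ | A totally geodesic orbit |
|---|---|---|
| $\mathbb OP^2$ | $\mathfrak{so}(9)$; $\mathfrak{sp}(3)\oplus\mathfrak{sp}(1)$ | point; $\mathbb HP^2$ |
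| $\mathbb HH^n$ | $\mathfrak{sp}(k,1)\oplus\mathfrak{sp}(n-k)$; $\mathfrak u(n,1)$ | $\mathbb HH^k$; $\mathbb CH^n$ |
| $\mathbb OH^2$ | $\mathfrak{so}(9)$; $\mathfrak{so}(8,1)$; $\mathfrak{sp}(2,1)\oplus\mathfrak{sp}(1)$ | point; $\mathbb OH^1$; $\mathbb HH^2$ |

These groups act with cohomogeneity one, and their hypersurface orbits are the tubes around the listed orbit (see [Be, Mu]). The tubes are curvature-adapted by Theorem A. This proves (i), and gives case 1 of (ii).

### Degenerate hypersurfaces

It remains to treat an everywhere degenerate $M$ in $\mathbb HH^n$ or $\mathbb OH^2$. The gradings are now real. We claim that $S=\pm2\,\mathrm{id}$ on $T_2$.

Choose an orthonormal basis $Z_1,\dots,Z_m$ of $T_2$ with $SZ_i=\alpha_iZ_i$. Define $J_i$ on $T_1$ by
$$\langle J_iX,Y\rangle=c\,\langle[X_+,Y_+],(Z_i)_-\rangle.$$
The algebra $\mathfrak n^+$ is the Heisenberg-type algebra $\mathbb H^{n-1}\oplus\operatorname{Im}\mathbb H$ or $\mathbb O\oplus\operatorname{Im}\mathbb O$ [BTV]. So for a suitable constant $c$, the $J_i$ are the multiplications by an orthonormal basis of imaginary units. In particular,
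$$J_i^2=-\mathrm{id},\qquad J_1\cdots J_m=\pm\mathrm{id}.\tag{7}$$

Let $X,Y\in T_1$ have principal curvatures $\lambda,\mu$. Apply (3) to $FX,FY,FZ_i$, using (2) and the identity $V_-=-\theta_xV_+$ for $V\in\mathfrak p_x$. This gives
$$\big[(1+\lambda)(1+\mu)(2-\alpha_i)+(1-\lambda)(1-\mu)(2+\alpha_i)\big]\langle J_iX,Y\rangle=0.$$
Let $E_\pm$ be the $(\pm1)$-eigenspaces of $S$ in $T_1$. We read off:

- If $\alpha_i\ne2$, then $J_iE_+\subset E_-$.
- If $\alpha_i\ne-2$, then $J_iE_-\subset E_+$.
- If $\alpha_i=\pm2$, then $J_i(T_1\cap E_\pm^\perp)\subset E_\pm$, so $E_\pm\ne0$.

By the third statement, degeneracy forces $E_+\oplus E_-\ne0$.

Suppose the claim fails. Then some $\alpha_i\ne2$ and some $\alpha_j\ne-2$, so $\dim E_+=\dim E_->0$. For every $k$, at least one of the first two statements applies to $J_k$. Hence every $J_k$ exchanges $E_+$ and $E_-$. Since $m$ is odd, this contradicts (7).

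The claim follows. As $M$ is connected, we can choose $\xi$ so that $S=2$ on $T_2$ everywhere.

### The map $\gamma$

For any hypersurface in these spaces, $FX=X+\operatorname{ad}_\xi^{-1}SX$ is defined and $d\xi(X)=[FX,\xi]$. The point $\gamma(x)$ has isotropy algebra $\mathfrak g_0+\mathfrak n^+$, and it depends equivariantly on $\xi(x)$ alone.

Identify $T_{\gamma(x)}\partial_\infty\bar M$ with $\mathfrak n^-$. Then $d\gamma(X)=(FX)_-$, and the horizontal space is $\mathfrak g_{-1}$. The $\mathfrak g_{-2}$-component of $FX$ equals that of $X-\frac12SX$. So $\gamma$ is horizontal exactly when $(2-S)TM\perp T_2$, that is, when $S=2$ on $T_2$. This condition also implies that $M$ is curvature-adapted. The equivalence in (ii) is proved.

Finally, on an open dense set $\gamma$ has locally constant rank. There it is locally a submersion, with connected fibres, onto a horizontal submanifold $\Lambda$. Let $\beta_y$ be the Busemann function of $y$, normalised at a base point. The gradient of $\beta_{\gamma(x)}$ at $x$ is $-\xi(x)$. So $\beta_y$ is constant on the fibre $\gamma^{-1}(y)$, say equal to $f(y)$.

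Thus $M$ touches the horosphere $\{\beta_y=f(y)\}$ along that fibre, and is an envelope of this family. Conversely, for any such envelope $\gamma$ takes values in $\Lambda$, so it is horizontal. ∎

## 6. Proof of Theorem C

Fix $o\in\bar M$ and a unit vector $\xi_0\in\mathfrak p_o$. We use the grading by $\xi_0$, and write $\theta=\theta_o$ and $\|Y\|^2=-\langle Y,\theta Y\rangle$. Every point is uniquely $go$, where
$$g=\exp(V+Z)\exp(s\xi_0),\qquad V\in\mathfrak g_1,\ Z\in\mathfrak g_2,\ s\in\mathbb R.$$
The function $\beta(go)=-s$ is a Busemann function of the endpoint $y_0$ of the ray with velocity $\xi_0$. The field $\nu=-\operatorname{grad}\beta$ satisfies $\nu(go)=\operatorname{Ad}(g)\xi_0$.

Fix $A\in\mathfrak g_{-1}$ with $\|A\|=1$. Then $y(t)=\exp(tA)y_0$ is an injective horizontal curve, and
$$b(t,x)=\beta(\exp(-tA)x)$$
is a Busemann function of $y(t)$. Primes denote derivatives in $t$.

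**Lemma 5.** *If $\exp(-tA)x=go$ with $g$ as above, then*
$$b'=-\langle A,V\rangle,\qquad b''+\tfrac12(b')^2=e^{2s}+\tfrac12\|[A,V]_{\mathfrak k}\|^2.$$

*Proof.* Put $\hat A=\operatorname{Ad}(g^{-1})A$. Its graded components include $\hat A_{-2}=0$, $\hat A_{-1}=e^sA$ and $\hat A_0=[A,V]$. Hence
$$b'=\langle A,\nu(go)\rangle=\langle\hat A_0,\xi_0\rangle=-\langle A,V\rangle.$$

The Killing field $\hat A$ has the same value at $o$ as
$$Y=b'\xi_0+(\hat A_1-\theta\hat A_{-1})+\hat A_2\in\mathbb R\xi_0+\mathfrak n^+.$$
The field $\nu$ is equivariant under the group with Lie algebra $\mathbb R\xi_0+\mathfrak n^+$. Therefore
$$b''=-\langle\hat A,[Y,\xi_0]\rangle=\langle\hat A_{-1},\hat A_1\rangle+e^{2s}.$$
Finally, since $\mathfrak g_0\cap\mathfrak p_o=\mathbb R\xi_0$,
$$0=\langle A,A\rangle=\langle\hat A,\hat A\rangle=2\langle\hat A_{-1},\hat A_1\rangle+(b')^2-\|[A,V]_{\mathfrak k}\|^2.$$
The last two equations give the result. ∎

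**Construction.** Let $\rho:(0,1)\to(0,\infty)$ be any smooth concave function tending to $0$ at both ends. Put $f=2\log\rho$, so that $f''+\frac12(f')^2\le0$. Define
$$\phi(t,x)=b(t,x)-f(t).$$
For fixed $x$, this tends to $+\infty$ at both ends of $(0,1)$. At a critical point in $t$, Lemma 5 gives
$$\phi''\ge b''+\tfrac12(b')^2>0.$$
So there is exactly one critical point $t(x)$, and it depends smoothly on $x$.

The function $h(x)=\phi(t(x),x)$ is smooth on $\bar M$. Its gradient is $\operatorname{grad}_xb$, which has length one. Thus $M_\rho=h^{-1}(0)$ is a properly embedded, hence complete, hypersurface. It is nonempty and connected, because the gradient flow identifies $\bar M$ with $M_\rho\times\mathbb R$.

For $\xi=-\operatorname{grad}h$ we have $\gamma(x)=y(t(x))$, which is horizontal. By Theorem B, $M_\rho$ is curvature-adapted.

**Mean curvature.** Implicit differentiation gives
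$$\operatorname{tr}S=\Delta h=\Delta_xb-\frac{|\operatorname{grad}_xb'|^2}{\phi''},$$
and $\Delta_xb$ is constant.

Fix $t$, and consider the points $x=\exp(tA)go$ with $s=-f(t)$ and $\langle A,V\rangle=-f'(t)$. They lie in $M_\rho$ and have $t(x)=t$. On this set $|\operatorname{grad}_xb'|$ is a positive constant, because the differential of $go\mapsto\langle A,V\rangle$ is nonzero and invariant under $\exp\mathfrak n^+$.

On the other hand, $A,\theta A,\xi_0$ span a copy of $\mathfrak{sl}_2(\mathbb R)$, so $\operatorname{ad}A$ is injective on $\mathfrak g_1$. As $V$ ranges over the affine hyperplane above, the $\xi_0$-component of $[A,V]$ is fixed. Hence $[A,V]_{\mathfrak k}$ is unbounded, and by Lemma 5 so is $\phi''$. The mean curvature of $M_\rho$ is therefore not constant.

**Distinct examples.** The condition $S|_{T_2}=2$ determines $\xi$, and hence $\gamma$, from $M_\rho$. We recover $f$ by $f(t)=b(t,x)$ for any $x\in M_\rho$ with $\gamma(x)=y(t)$. So distinct functions $\rho$ give distinct hypersurfaces. Since the isometry group is finite-dimensional, the family remains infinite-dimensional modulo congruence. ∎
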